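\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,geometry,hyperref}

\def\on{\operatorname}
\def\op{{\on{op}}}
\def\id{{\on{id}}}
\def\Tw{\on{Tw}}
\def\Span{\on{Span}}
\def\Fun{\on{Fun}}
\def\Map{\on{Map}}
\def\Ctx{\on{Ctx}}
\def\Pol{\on{Pol}}
\def\Seg{2\text{-}\!\on{Seg}}
\def\one{\mathbf{1}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{const}[prop]{Construction}
\newtheorem{ex}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}

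\title{2-Segal objects, operads, and field theories in spans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach to each symmetric monoidal $\infty$-category $\cB$ an $\infty$-category whose 2-Segal presheaves with values in $\cC$ are the symmetric monoidal functors $\cB\to\Span(\cC)$. With it we classify, in $\Span(\cC)$, the algebras over any $\infty$-operad, the Calabi-Yau algebras over any cyclic $\infty$-operad, the Frobenius algebras, and the topological field theories of any dimension. In particular, structured open two-dimensional field theories are the 2-Segal presheaves on the corresponding crossed simplicial group, as Stern predicted.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{2-Segal objects beyond associativity}
Let $\cC$ be an $\infty$-category with finite limits. A simplicial object $X$ in $\cC$ determines spans
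\[
X_1\times\cdots\times X_1\longleftarrow X_n\longrightarrow X_1 .
\]
The \emph{2-Segal condition} of Dyckerhoff and Kapranov \cite{DK} and G\'alvez-Carrillo, Kock, and Tonks \cite{GKT} asks that these compose like the iterated products of an algebra. That is, each map $X_{n+m-1}\to X_n\times_{X_1}X_m$ describing the insertion of an $m$-fold product into an $n$-fold product must be an equivalence. We always include the case $m=0$, known as unitality.

Stern \cite{Stern} proved that 2-Segal simplicial objects are the associative algebras in $\Span(\cC)$, and that 2-Segal cyclic objects are the Calabi-Yau algebras. Further structures have since been treated one at a time. G\"odicke \cite{God} described algebra morphisms and bimodules. For spans of \emph{sets}, Contreras, Mehta, and Stern \cite{CMS} classified commutative pseudomonoids and Frobenius pseudomonoids. Marx and Mehta \cite{MM} classified the commutative Frobenius ones, and expected analogues in more general settings. Recently G\"odicke, Ho, and Stern \cite{GHS} described functors, without monoidal structure, into higher categories of spans, and announced a construction of lax $E_n$-algebras.

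Our first result places no restriction on the algebraic structure. For a symmetric monoidal $\infty$-category $\cB$ we construct an $\infty$-category $\Tw^+(\cB)$. Its objects are the morphisms of $\cB$, and a morphism $f\to g$ is a way of writing $g\simeq b\circ(f\otimes\id)\circ a$. A presheaf on it is \emph{2-Segal} if it turns tensor products into products and composites into pullbacks.

\begin{theorem}\label{thm:1}
For every symmetric monoidal $\infty$-category $\cB$ and every $\infty$-operad $\cO$, there are equivalences of $\infty$-categories
\begin{align*}
\left\{\substack{\text{Symmetric monoidal}\\ \text{functors }\cB\to\Span(\cC)}\right\}&\simeq\left\{\substack{\text{2-Segal functors}\\ \Tw^+(\cB)^\op\to\cC}\right\},\\
\left\{\substack{\cO\text{-algebras}\\ \text{in }\Span(\cC)}\right\}&\simeq\left\{\substack{\text{2-Segal functors}\\ \Tw(\cO)^\op\to\cC}\right\}.
\end{align*}
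The morphisms on the right are the admissible spans of Definition \ref{def:adm}.
\end{theorem}

See Theorems \ref{thm:general} and \ref{thm:operad}. Here $\Tw(\cO)$ is the twisted arrow $\infty$-category of the operad, which is $\Delta$ in the associative case.

\subsection*{Traces, surfaces, and field theories}
Stern's second theorem extends in the same way. We present a cyclic $\infty$-operad as an $\infty$-operad $\cO$ together with an $\infty$-category $J$ of operations with no preferred output (Definition \ref{def:cyclic}). In the associative case, $J$ is the cyclic category.

\begin{theorem}\label{thm:2}
For every cyclic $\infty$-operad $(\cO,J)$, there is an equivalence of spaces
\[
\left\{\substack{\text{Calabi-Yau }\cO\text{-algebras}\\ \text{in }\Span(\cC)}\right\}\simeq\left\{\substack{\text{2-Segal functors}\\ J\to\cC}\right\}.
\]
Moreover, the space of Frobenius algebras in $\Span(\cC)$ is equivalent to the space of 2-Segal paracyclic objects in $\cC$.
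\end{theorem}

These are Theorems \ref{thm:CY} and \ref{thm:Frob}.

The interest in traces comes from field theory. Dyckerhoff and Kapranov \cite{DKCSG} attach a planar crossed simplicial group $\Delta\mathfrak G$ to each connective covering $G\to O(2)$, and obtain invariants of $G$-structured surfaces from 2-Segal presheaves on $\Delta\mathfrak G$. The introduction to \cite{Stern} predicts that these presheaves correspond to structured open field theories in spans. We prove this, together with a classification valid in every dimension.

\begin{theorem}\label{thm:3}
For every $d\geq1$ and every tangential structure $\theta$, there is an equivalence of spaces
\[
\left\{\substack{d\text{-dimensional }\theta\text{-structured}\\ \text{field theories in }\Span(\cC)}\right\}\simeq\left\{\substack{\text{Excisive }\cC\text{-valued presheaves on compact}\\ d\text{-dimensional }\theta\text{-manifolds and embeddings}}\right\}.
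\]
For every planar crossed simplicial group $\Delta\mathfrak G$, there is an equivalence of spaces
\[
\left\{\substack{\text{Open two-dimensional }G\text{-structured}\\ \text{field theories in }\Span(\cC)}\right\}\simeq\left\{\substack{\text{2-Segal functors}\\ \Delta\mathfrak G^\op\to\cC}\right\}.
\]
\end{theorem}

These are Theorems \ref{thm:TFT} and \ref{thm:open}. It is well known that a space of fields which can be restricted and glued gives a field theory in spans (see \cite{Hau}). The first equivalence says that every theory arises in this way, and uniquely so.

The oriented case of the second equivalence also follows from \cite{Stern} and the classification of open theories in \cite[Theorem 4.2.11]{TFT}, a full proof of which is announced in \cite{BSZ}. We do not use that classification. Structured theories with 1-categorical targets were studied in \cite{SternCSG}.

\subsection*{Examples and consequences}
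\begin{itemize}
\item $E_\infty$-algebras in $\Span(\cC)$ are 2-Segal $\Gamma$-objects, and $E_\infty$-Frobenius algebras are 2-Segal functors on nonempty finite sets. With Theorem \ref{thm:2}, this gives the counterparts of the classifications in \cite{CMS,MM} for arbitrary $\cC$.
\item For every $n\geq 1$, $E_n$-algebras in $\Span(\cC)$ are the presheaves on $\Tw(E_n)$ whose underlying simplicial object is 2-Segal.
\item Unoriented, $r$-spin, and framed open theories in spans are, respectively, 2-Segal dihedral, $r$-cyclic, and paracyclic objects. Framed open theories in spans are therefore the same as Frobenius algebras in spans.
\end{itemize}

In \cite{Stern}, the morphisms between 2-Segal objects are all natural transformations. Our equivalences are natural in $\cC$, so one obtains statements of that form by applying them to $\Fun([n],\cC)$ for all $n$. We work with the $(\infty,1)$-category of spans throughout, and do not treat lax algebras or extended field theories.

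Several of our tools come from elsewhere. We start from the adjunction between twisted arrows and spans \cite{HHLN}. Twisted arrow categories of operads are due to Hoang \cite{Hoang} and Burkin \cite{Burkin}, and Burkin also considers their 2-Segal presheaves. For ordinary categories, a monoidal unit is freely made initial in \cite{HT}, and the coend in Definition \ref{def:ctx} is known from the theory of optics \cite{PS,Riley}. The presentation of cyclic operads by right modules appears in \cite{Wil}. Slices of oriented bordism categories are computed by Barkan, Steinebrunner, and Zhang \cite{BSZ}, who also apply arc complexes to open field theories. Our surgery on arcs adapts Hatcher's \cite{Hat}.

\section{Notations, conventions, and constructions}

From now on, `category' and `operad' mean $\infty$-category and $\infty$-operad. We write $\cS$ for spaces, $\cP(\cA)$ for presheaves of spaces, and $\cA(a,b)$ for mapping spaces. The category $\cC$ has finite limits, and presheaves take values in $\cC$ unless we say otherwise. We enlarge the universe so that the given categories are small. Infinite limits occurring within a proof are formed in $\cP(\cC)$.

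\subsection{Twisted arrows and spans}

\begin{defn}
Let $\Tw(\cB)\to\cB^\op\times\cB$ be the left fibration classified by the mapping space functor. Thus a morphism $f\to g$ is a factorization $g\simeq bfa$. A presheaf $X$ on $\Tw(\cB)$ assigns to each pair $x\xrightarrow{f}y\xrightarrow{g}z$ a square
\[
Q(f,g):\qquad
\begin{tikzcd}
X(gf)\arrow[r]\arrow[d]&X(f)\arrow[d]\\
X(g)\arrow[r]&X(\id_y).
\end{tikzcd}
\]
We call $f$ \emph{good} for $X$ if $Q(f,g)$ is a pullback for all $g$. We call $X$ \emph{exact} if every morphism is good.
\end{defn}

\begin{lem}\label{lem:paste}
If $f$ is good, then $X(hgf)\simeq X(gf)\times_{X(g)}X(hg)$ for all composable $f,g,h$. Equivalences are good, and so are composites of good morphisms.
\end{lem}

\begin{proof}
Pasting the square in the first claim with $Q(f,g)$ gives $Q(f,hg)$, so it is a pullback. Pasting it with $Q(g,h)$ gives $Q(gf,h)$, so $gf$ is good when $f$ and $g$ are. If $f$ is an equivalence, so are the vertical maps of $Q(f,g)$.
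\end{proof}

\begin{prop}[{\cite[Theorem 2.18]{HHLN}}]\label{prop:adj}
The space of functors $\cB\to\Span(\cC)$ is equivalent to the space of exact presheaves on $\Tw(\cB)$, naturally in $\cB$ and in pullback-preserving functors of $\cC$. The functor corresponding to $X$ sends $f:x\to y$ to $X(\id_x)\leftarrow X(f)\to X(\id_y)$.
\end{prop}

The condition in \cite{HHLN} is phrased using the squares of Lemma \ref{lem:paste}; by that lemma it is equivalent to exactness. Since $\Span$ preserves products, the Cartesian monoidal structure on $\cC$ induces a symmetric monoidal structure on $\Span(\cC)$. A morphism $U\otimes V\to\one$ in a symmetric monoidal category is \emph{non-degenerate} if it is the evaluation of a duality.

\begin{lem}[cf.\ \cite{Stern}]\label{lem:nondeg}
A span $U\times V\leftarrow W\to\ast$ is non-degenerate if and only if $W\to U$ and $W\to V$ are equivalences.
\end{lem}

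\begin{proof}
Each object of $\Span(\cC)$ is self-dual through its diagonal, and a span is invertible exactly when both legs are \cite{Hau}. The transpose of the given span is $U\leftarrow W\to V$.
\end{proof}

\subsection{Making the unit initial}

\begin{const}
Let $\cA$ be symmetric monoidal. Give $\cP(\cA^\op)$ the Day convolution, and write $h^a=\cA(a,-)$. The terminal object $R=\colim_{k\in\cA^\op}h^k$ is a commutative algebra in a unique way. Define $(\cA^+)^\op$ to be the full subcategory of $\on{Mod}_R(\cP(\cA^\op))$ on the modules $R\otimes h^a$.

We obtain an essentially surjective symmetric monoidal functor $\cA\to\cA^+$. The unit of $\cA^+$ is initial, so there are natural maps $a\to a\otimes k$ in $\cA^+$. Moreover,
\begin{equation}\label{eq:plus}
\cA^+(a,b)\simeq(R\otimes h^a)(b)\simeq\colim_{k\in\cA^\op}\cA(a\otimes k,b),
\end{equation}
where a map $a\otimes k\to b$ represents the composite $a\to a\otimes k\to b$.
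\end{const}

\begin{lem}\label{lem:plus}
If $\cD$ is symmetric monoidal with initial unit, then restriction is an equivalence $\Fun^\otimes(\cA^+,\cD)\simeq\Fun^\otimes(\cA,\cD)$.
\end{lem}

\begin{proof}
The modules $R\otimes h^a$ corepresent the evaluation functors, which preserve colimits and are jointly conservative. Hence the symmetric monoidal functor $\cP((\cA^+)^\op)\to\on{Mod}_R(\cP(\cA^\op))$ is an equivalence.

Let $F:\cP(\cA^\op)\to\cP(\cD^\op)$ be symmetric monoidal and colimit-preserving. By \cite[\S4.8.5]{HA}, the space of such extensions of $F$ to $R$-modules is the space of commutative algebra maps $F(R)\to\one$. This is contractible, since the unit of $\cP(\cD^\op)$ is terminal. By the universal property of Day convolution, symmetric monoidal functors $\cA^\op\to\cP(\cD^\op)$ therefore extend uniquely to $(\cA^+)^\op$.

Since $\cA\to\cA^+$ is essentially surjective, the extension lands in $\cD^\op$ if the original functor does. This proves the claim on spaces of objects. To finish, replace $\cD$ by $\Fun([n],\cD)$.
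\end{proof}

Call a presheaf $X$ on $\cA^+$ \emph{multiplicative} if $X(\one)$ is terminal and all the maps $X(a\otimes b)\to X(a)\times X(b)$ are equivalences.

\begin{cor}\label{cor:mult}
The category $\Fun^\otimes(\cA^\op,\cC)$ is equivalent to the category of multiplicative presheaves on $\cA^+$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:plus} to $\cD=\cC^\op$ with its coCartesian structure. The operad underlying $\cA^+$ is unital, so lax monoidal functors $\cA^+\to\cD$ are the same as functors \cite[Proposition 2.4.3.9]{HA}. The strong monoidal ones are the multiplicative ones.
\end{proof}

\subsection{Contexts}

\begin{defn}\label{def:ctx}
If $\cB$ is symmetric monoidal, then so is $\Tw(\cB)$, and we put $\Tw^+(\cB):=\Tw(\cB)^+$. The space of \emph{contexts} is the coend
\[
\Ctx(x,y;u,v):=\int^{m\in\cB}\cB(u,x\otimes m)\times\cB(y\otimes m,v).
\]
We write its points as $(m,a,b)$.
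\end{defn}

\begin{lem}\label{lem:ctx}
For $f:x\to y$ there is an equivalence
\[
\colim_{g\in\cB(u,v)}\Tw^+(\cB)(f,g)\simeq\Ctx(x,y;u,v),
\]
natural in $u$ and $v$, under which $(m,a,b)$ corresponds to $f\to f\otimes\id_m\to b(f\otimes\id_m)a$. In particular, $\Tw^+(\cB)(f,g)$ is the fiber over $g$ of the map $(m,a,b)\mapsto b(f\otimes\id_m)a$.
\end{lem}

\begin{proof}
For $k:m\to m'$, the left fibration property gives
\[
\colim_{g\in\cB(u,v)}\Tw(\cB)(f\otimes k,g)\simeq\cB(u,x\otimes m)\times\cB(y\otimes m',v).
\]
Take the colimit over $k\in\Tw(\cB)^\op$ and use \eqref{eq:plus}.
\end{proof}

By naturality of the maps $f\to f\otimes k$, following $(m,a,b)$ by $(m',a',b')$ gives the context
\begin{equation}\label{eq:comp}
\big(m\otimes m',\ (a\otimes\id_{m'})a',\ b'(b\otimes\id_{m'})\big).
\end{equation}

\section{Algebras in Spans}

\subsection{Conditions on functors}
Fix a symmetric monoidal category $\cB$.

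\begin{defn}\label{def:adm}
A presheaf on $\Tw^+(\cB)$ is \emph{2-Segal} if it is multiplicative and its restriction to $\Tw(\cB)$ is exact. These presheaves form a full subcategory $\Seg_\cB(\cC)$ of all presheaves, closed under finite limits.

A map $W\to X$ of presheaves is \emph{target-Cartesian} if $W(f)\simeq X(f)\times_{X(\id_y)}W(\id_y)$ for every $f:x\to y$. It is \emph{source-Cartesian} if the same holds with $\id_x$ in place of $\id_y$. A span $X\leftarrow W\to X'$ is \emph{admissible} if its left leg is target-Cartesian and its right leg is source-Cartesian.
\end{defn}

\begin{lem}\label{lem:product}
A presheaf $Z$ on $\Tw([n]\times\cB)=\Tw([n])\times\Tw(\cB)$ is exact if and only if it is exact in each variable and, for every $\alpha:i\to j$ in $[n]$, the span $Z(\id_i,-)\leftarrow Z(\alpha,-)\to Z(\id_j,-)$ is admissible.
\end{lem}

\begin{proof}
Each listed condition concerns a square as in Lemma \ref{lem:paste}, so the conditions are necessary.

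Conversely, assume them, and let $\alpha,\alpha'$ be composable. By cancellation of pullbacks, $Z(\alpha'\alpha,-)\to Z(\alpha,-)$ is target-Cartesian and $Z(\alpha'\alpha,-)\to Z(\alpha',-)$ is source-Cartesian. Subdivide $Q((\alpha,f),(\alpha',f'))$ into four squares, by precomposing first with $\alpha$ and then with $f$, and postcomposing first with $\alpha'$ and then with $f'$. The squares indexed by $(\alpha,\alpha')$ and $(f,f')$ are pullbacks by exactness in each variable. Those indexed by $(f,\alpha')$ and $(\alpha,f')$ are pullbacks by the two properties just established.
\end{proof}

\begin{thm}\label{thm:general}
The category $\Fun^\otimes(\cB,\Span(\cC))$ is equivalent to the subcategory of $\Span(\Seg_\cB(\cC))$ consisting of all objects and the admissible spans.
\end{thm}

\begin{proof}
View $\cB$ and $\cC$ as functors $\langle k\rangle\mapsto\cB^k$ and $\langle k\rangle\mapsto\cC^k$ on finite pointed sets. A functor $[n]\to\Fun^\otimes(\cB,\Span(\cC))$ is a natural family of functors $[n]\times\cB^k\to\Span(\cC^k)$. By Proposition \ref{prop:adj}, this is a natural family of exact functors
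\[
\Tw([n])^\op\times(\Tw(\cB)^\op)^k\to\cC^k .
\]
Exactness is detected by the $k$ projections, so it need only be required for $k=1$.

By Corollary \ref{cor:mult}, such a family is a functor from $\Tw([n])^\op$ to multiplicative presheaves on $\Tw^+(\cB)$ whose underlying presheaf on $\Tw([n]\times\cB)$ is exact. By Lemma \ref{lem:product} and Proposition \ref{prop:adj}, this is a functor $[n]\to\Span(\Seg_\cB(\cC))$ with admissible edges. All these identifications are natural in $[n]$.
\end{proof}

\subsection{Extension and restriction}
Let $\cO$ be an operad and $\cE$ its symmetric monoidal envelope, so that $\on{Alg}_\cO(\cV)\simeq\Fun^\otimes(\cE,\cV)$ for every symmetric monoidal $\cV$ \cite[Proposition 2.2.4.9]{HA}. The objects of $\cE$ are finite lists of colors. An \emph{operation} is a morphism whose target is a single color. Up to equivalence, every morphism is a finite tensor product of operations, and hence a composite of \emph{elementary} morphisms $f\otimes\id_w$ with $f$ an operation.

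Naturally in $m$, we have
\[
\cE(u,x\otimes m)\simeq\coprod_{u=u'\sqcup u''}\cE(u',x)\times\cE(u'',m),
\]
where the coproduct runs over partitions of the entries of $u$. The Yoneda lemma then gives
\begin{equation}\label{eq:ctxO}
\Ctx(x,y;u,v)\simeq\coprod_{u=u'\sqcup u''}\cE(u',x)\times\cE(y\otimes u'',v).
\end{equation}

\begin{defn}
Let $\Tw(\cO)\subset\Tw^+(\cE)$ be the full subcategory on the operations. A presheaf $X$ on $\Tw(\cO)$ is \emph{2-Segal} if, for all operations $f:x\to y$ and $g:y\otimes w\to z$, the map
\begin{equation}\label{eq:2seg}
X(g\circ(f\otimes\id_w))\to X(g)\times_{X(\id_y)}X(f)
\end{equation}
is an equivalence. Admissible spans are defined as in Definition \ref{def:adm}, with $f$ ranging over operations and $X(\id_{x_1\otimes\cdots\otimes x_n})$ read as $\prod_iX(\id_{x_i})$.
\end{defn}

\begin{lem}\label{lem:split}
For operations $f,g_1,\dots,g_r$, with $r\geq0$, the map
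\[
\coprod_i\Tw^+(\cE)(f,g_i)\to\Tw^+(\cE)(f,g_1\otimes\cdots\otimes g_r)
\]
is an equivalence.
\end{lem}

\begin{proof}
In \eqref{eq:ctxO}, let $y$ be the target of $f$ and let $v=v_1\otimes\cdots\otimes v_r$ be the list of targets of the $g_i$. A morphism $y\otimes u''\to v$ sends the single entry $y$ to exactly one $v_i$. Sorting by $i$ gives
\[
\Ctx(x,y;u,v)\simeq\coprod_i\ \coprod_{u=u_1\sqcup\cdots\sqcup u_r}\Ctx(x,y;u_i,v_i)\times\prod_{l\neq i}\cE(u_l,v_l).
\]
This equivalence lies over $\cE(u,v)\simeq\coprod\prod_l\cE(u_l,v_l)$. Take fibers and apply Lemma \ref{lem:ctx}.
\end{proof}

\begin{thm}\label{thm:operad}
The category $\on{Alg}_\cO(\Span(\cC))$ is equivalent to the category of 2-Segal presheaves on $\Tw(\cO)$ and admissible spans between them.
\end{thm}

\begin{proof}
By Lemma \ref{lem:split}, every presheaf $X$ on $\Tw(\cO)$ has a right Kan extension to $\Tw^+(\cE)$, with value $\prod_iX(g_i)$ at $\bigotimes_ig_i$. Restriction is therefore an equivalence from multiplicative presheaves on $\Tw^+(\cE)$ to all presheaves on $\Tw(\cO)$.

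By Lemma \ref{lem:paste}, a multiplicative presheaf is exact if and only if all elementary morphisms are good. By multiplicativity, it suffices to test $Q(f\otimes\id_w,g)$ when $g$ is an operation. Now $X(f\otimes\id_w)\to X(\id_{y\otimes w})$ is a base change of $X(f)\to X(\id_y)$, so this square is a pullback exactly when \eqref{eq:2seg} is an equivalence. Admissibility can likewise be tested on operations. The result follows from Theorem \ref{thm:general}.
\end{proof}

\begin{ex}\label{ex:operads}
Let $f$ have arity $n$ and $g$ arity $k$. We read off the morphisms $f\to g$ from \eqref{eq:ctxO}, and their composition from \eqref{eq:comp}.
\begin{enumerate}
\item For the associative operad, a morphism divides the ordered inputs of $g$ into $n+2$ consecutive, possibly empty, intervals. Thus $\Tw(\on{Ass})\simeq\Delta$, and we recover the theorems of \cite{Stern,God} on algebras and their morphisms.
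\item For the commutative operad, a morphism is a pointed map $\langle k\rangle\to\langle n\rangle$. Thus $\Tw(E_\infty)\simeq\Gamma=\on{Fin}_\ast^\op$.
\item For $2\leq d\leq\infty$, the spaces of operations of $E_d$ are connected. Every pair $(f,g)$ in \eqref{eq:2seg} thus comes from $E_1=\on{Ass}$, up to equivalence. So a presheaf is 2-Segal exactly when its restriction along $\Delta\to\Tw(E_d)$ is.
\end{enumerate}
\end{ex}

\section{Calabi-Yau algebras in Spans}

We keep the notation $\cO$ and $\cE$, and identify presheaves on $\Tw(\cO)$ with their multiplicative extensions. Let $\cE_{>0}\subset\cE$ be the full subcategory of nonempty lists. Fix $M\in\cP(\cE_{>0})$, and let $p:J\to\cE_{>0}$ be the associated right fibration. We write $j(f_1,\dots,f_r)$ for the pullback of an element $j$ of $M$ along $f_1\otimes\cdots\otimes f_r$.

A \emph{trace} on an algebra $A:\cE\to\cV$ is a natural transformation $\tau$ from $A\circ p$ to the constant functor at $\one$.

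\subsection{Conditions on functors}

\begin{const}
For $j\in J$ and an operation $f$, put
\[
H(j,f):=\colim_{\phi\in J_{j/}}\Tw^+(\cE)(f,p\phi).
\]
This is a functor on $J^\op\times\Tw(\cO)^\op$, being a left Kan extension along the coCartesian fibration $\Tw(J)\to J^\op$. Let $\cK\to[1]$ be the associated correspondence. Its fibers over $0$ and $1$ are $J$ and $\Tw(\cO)^\op$, and $\cK(j,f)=H(j,f)$.

Suppose $\phi:j\to j'$ lies over an elementary morphism $f\otimes\id_w$, with $f:x\to y$. The maps $f\to f\otimes\id_w$ and $\id_y\to\id_{y\otimes w}$ give a square in $\cK$
\[
\begin{tikzcd}
j\arrow[r]\arrow[d,"\phi"']&f\arrow[d]\\
j'\arrow[r]&\id_y ,
\end{tikzcd}
\]
which we call the \emph{trace square} for inserting $f$ into $j'$.
\end{const}

\begin{prop}\label{prop:trace}
The space of $\cO$-algebras with trace in $\Span(\cC)$ is equivalent to the space of functors $Z:\cK\to\cC$ which are 2-Segal on $\Tw(\cO)^\op$ and send trace squares to pullbacks. For colors $y,z$ and $\beta\in M(y\otimes z)$, the morphism $\tau_\beta$ is non-degenerate if and only if $Z$ inverts $\beta\to\id_y$ and $\beta\to\id_z$.
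\end{prop}

\begin{proof}
Let the algebra $A$ correspond to $X$. A trace is an extension of $Ap$ to the cone $J^\triangleright$ whose value at the cone point $\infty$ is the terminal object of $\cC$. By Proposition \ref{prop:adj}, it is an exact extension of $X\circ\Tw(p)$ to $\Tw(J^\triangleright)^\op$ with terminal value at $\id_\infty$. We first describe all extensions with this value, and then impose exactness.

The object $\id_\infty$ maps to no other object of $\Tw(J^\triangleright)^\op$. Its value is therefore supplied by right Kan extension, and we may delete it. What remains consists of $\Tw(J)^\op$ and a copy of $J$, formed by the arrows $j\to\infty$. The space of maps from $j$ to $\phi$ is $J(j,s\phi)$, where $s:\Tw(J)^\op\to J$ is the source functor, and there are no maps back. So an extension consists of a functor $Y:J\to\cC$ and a natural transformation
\[
\nu:Y\circ s\to X\circ\Tw(p).
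\]

Since $s$ is a Cartesian fibration, right Kan extension along $s$ is computed on fibers. Thus $\nu$ amounts to a natural map $Y(j)\to\lim_{\phi\in(J_{j/})^\op}X(p\phi)$. As $X$ is right Kan extended from $\Tw(\cO)^\op$, the target is the limit of $X|_{\Tw(\cO)^\op}$ weighted by $H(j,-)$. Hence a triple $(X,Y,\nu)$ is precisely a functor $Z:\cK\to\cC$.

Morphisms with target $\infty$ are always good. Since $p$ is a right fibration, every morphism of $J$ is, up to equivalence, a composite of morphisms $\phi:j\to j'$ lying over elementary ones. By Lemma \ref{lem:paste}, exactness means that these $\phi$ are good. As $X$ is exact, the only condition is that $Q(\phi,j'\to\infty)$ be a pullback. After projecting away the factor $X(\id_w)$, this is the condition on the trace square.

Finally, $\tau_\beta$ is the span $X(\id_y)\times X(\id_z)\leftarrow Y(\beta)\to\ast$, so the last claim is Lemma \ref{lem:nondeg}.
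\end{proof}

\subsection{Cyclic operads}

\begin{defn}\label{def:cyclic}
Let $y,z$ be colors. An element $\beta\in M(y\otimes z)$ is a \emph{pairing} if, for every list $w$, both maps
\[
\beta(\id,-):\cE(w,z)\to M(y\otimes w),\qquad\beta(-,\id):\cE(w,y)\to M(w\otimes z)
\]
are equivalences. We call $(\cO,J)$ a \emph{cyclic operad} if every color occurs in a pairing. A \emph{Calabi-Yau $\cO$-algebra} is an algebra with a trace $\tau$ such that $\tau_\beta$ is non-degenerate for each pairing $\beta$.
\end{defn}

\begin{lem}\label{lem:flat}
Let $f:x\to y$ be an operation and $\beta\in M(y\otimes z)$ a pairing. Put $f^\flat:=\beta(f,\id)$, and let $\eta_f:f^\flat\to f$ be the top map of the trace square for inserting $f$ into $\beta$. Then $\eta_f$ induces an equivalence $J(-,f^\flat)\simeq H(-,f)$.
\end{lem}

\begin{proof}
It suffices to compare total spaces over $M(u)$ for each nonempty list $u$. Since $p$ is a right fibration, a point $j\in M(u)$ with a morphism $j\to j'$ is the same as an object $j'$ with a morphism $u\to pj'$. Lemma \ref{lem:ctx} and \eqref{eq:ctxO} therefore give
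\[
\colim_{j\in M(u)}H(j,f)\simeq\colim_{j'\in J}\Ctx(x,y;u,pj')\simeq\coprod_{u=u'\sqcup u''}\cE(u',x)\times M(y\otimes u'').
\]
On the other side,
\[
\colim_{j\in M(u)}J(j,f^\flat)\simeq\cE(u,x\otimes z)\simeq\coprod_{u=u'\sqcup u''}\cE(u',x)\times\cE(u'',z).
\]
The comparison map is $(a,h)\mapsto(a,\beta(\id,h))$. It is an equivalence because $\beta$ is a pairing.
\end{proof}

For a cyclic operad, the lemma says that $\cK\to[1]$ is a Cartesian fibration with Cartesian edges $\eta_f$. It is classified by a functor $\flat:\Tw(\cO)^\op\to J$. We call $Y:J\to\cC$ \emph{2-Segal} if $Y\circ\flat$ is.

\begin{thm}\label{thm:CY}
For a cyclic operad $(\cO,J)$, the space of Calabi-Yau $\cO$-algebras in $\Span(\cC)$ is equivalent to the space of 2-Segal functors $J\to\cC$.
\end{thm}

\begin{proof}
A functor $Z=(X,Y,\nu)$ on $\cK$ inverts all the $\eta_f$ exactly when it is left Kan extended from $J$. Such functors correspond to arbitrary functors $Y$, with $X\simeq Y\circ\flat$. By Proposition \ref{prop:trace}, it suffices to show that, for 2-Segal $X$, the following are equivalent:
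\begin{enumerate}
\item $Z$ sends trace squares to pullbacks and inverts $\beta\to\id_y$ and $\beta\to\id_z$ for every pairing $\beta\in M(y\otimes z)$;
\item $Z$ inverts every $\eta_f$.
\end{enumerate}
The two maps in (1) are $\eta_{\id_y}$ and $\eta_{\id_z}$. If (1) holds, a trace square exhibits $Z(\eta_f)$ as a base change of $Z(\eta_{\id_y})$, which gives (2).

Assume (2), and consider the trace square for inserting $f:x\to y$ into $j'\in M(y\otimes w)$, with result $j$. Suppose first that $w$ is nonempty. Using a pairing for one of its entries, write $j'\simeq g^\flat$, where $g$ is an operation having $y$ among its inputs. Naturality of $\nu$ factors the image of the trace square as
\[
\begin{tikzcd}
Y(j)\arrow[r,"\simeq"]\arrow[d]&X(g\circ(f\otimes\id))\arrow[r]\arrow[d]&X(f)\arrow[d]\\
Y(j')\arrow[r,"\simeq"]&X(g)\arrow[r]&X(\id_y).
\end{tikzcd}
\]
This is a pullback because $X$ is 2-Segal.

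For general $w$, choose a pairing $\beta\in M(y\otimes z)$ and write $j'\simeq\beta(\id,h)$ with $h:w\to z$. Naturality of $\nu$ now factors the image of the trace square as
\[
\begin{tikzcd}
Y(\beta(f,h))\arrow[r]\arrow[d]&Y(\beta(f,\id))\arrow[r,"\simeq"]\arrow[d]&X(f)\arrow[d]\\
Y(\beta(\id,h))\arrow[r]&Y(\beta)\arrow[r,"\simeq"]&X(\id_y).
\end{tikzcd}
\]
The left square is symmetric in $f$ and $h$. So our trace square is sent to a pullback if and only if the one for inserting $h$ into $\beta(f,\id)\in M(x\otimes z)$ is. If $w$ is empty then $x$ is not, and the first case applies to this second square.
\end{proof}

\begin{ex}\leavevmode
\begin{enumerate}
\item For $\cO=\on{Ass}$, let $M(u)$ be the set of cyclic orders on $u$. Then $J$ is the cyclic category $\Lambda$, and $\flat$ is $\Delta^\op\to\Lambda^\op\simeq\Lambda$. We recover Stern's theorem on Calabi-Yau algebras.
\item For $\cO=E_\infty$, let $M$ be terminal. Then $J$ is the category of nonempty finite sets, and $\flat$ forgets the basepoint. As $J$ has a terminal object, a trace is just a map $A\to\one$. The theorem thus classifies $E_\infty$-Frobenius algebras.
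\item For the operad of oriented $n$-disks, let $M(u)=\on{Emb}^{\rm or}(u,S^n)_{hSO(n+1)}$. Two antipodal disks form a pairing, because $SO(n+1)$ acts simply transitively on the oriented orthonormal frames of $S^n$.
\end{enumerate}
\end{ex}

\subsection{The localization for Frobenius algebras}
A \emph{Frobenius algebra} is an associative algebra with a map $A\to\one$ such that $A\otimes A\to A\to\one$ is non-degenerate. Take $\cO=\on{Ass}$, and let $M$ be represented by the unique color. Then $J$ is the category of nonempty finite linear orders. It has a terminal object, so traces are maps $A\to\one$. This $M$ has no pairings, and we need a different argument.

The paracyclic category $\Lambda_\infty$ consists of the ordered sets with automorphism $(P,t)$ isomorphic to $(\mathbb Z,+k)$ for some $k\geq1$, and the equivariant monotone maps. It is self-dual, so we may regard paracyclic objects as covariant functors. A \emph{marking} of $P$ consists of a proper down-set $P^-$ and a proper up-set $P^+$ which cover $P$ and share at most one element. A marking is thus either an element of $P$ or a gap between consecutive elements.

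\begin{lem}\label{lem:marked}
The category $\cK$ is equivalent to the category of marked objects of $\Lambda_\infty$ and maps preserving $P^-$ and $P^+$.
\end{lem}

\begin{proof}
For an operation $f$, let $\bar f$ be its ordered set of inputs with a minimum and a maximum adjoined. By Example \ref{ex:operads}, morphisms $g\to f$ in $\Tw(\on{Ass})^\op$ are the endpoint-preserving monotone maps $\bar g\to\bar f$. Since $J$ has a terminal object, $H(j,f)\simeq\Tw(\on{Ass})(f,j)$, where $j$ is viewed as an operation. This is the set of monotone maps $j\to\bar f$. In these terms, composition in $\cK$ is composition of maps.

Send a marked object to $P^+\cap tP^-$. For a gap this is a fundamental domain, which we regard as an object of $J$. For an element $c$ it is $[c,tc]$, which we regard as an object $\bar f$. Marked maps restrict to morphisms of $\cK$, and each morphism of $\cK$ has a unique equivariant extension.
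\end{proof}

Let $L:\cK\to\Lambda_\infty$ forget the marking. On objects marked by an element, it is the usual functor $\Delta^\op\to\Lambda_\infty^\op\simeq\Lambda_\infty$. Let $W$ be the class of morphisms which $L$ inverts.

\begin{lem}\label{lem:loc}
The functor $L$ is a localization at $W$.
\end{lem}

\begin{proof}
By \cite[Theorem 3.8]{MG}, the localization is the category associated to the simplicial space $[r]\mapsto|\Fun([r],\cK)^W|$, where the superscript restricts to transformations with components in $W$. It suffices to show that this maps to $\Map([r],\Lambda_\infty)$ by an equivalence. The fiber over $P_0\to\cdots\to P_r$ is the realization of the poset $\Pi_r$ of compatible markings of the $P_i$. The order is componentwise, with a gap lying below its two adjacent elements.

The poset $\Pi_0$ is an infinite zigzag, hence contractible. Forgetting the last marking is a Cartesian fibration $\Pi_r\to\Pi_{r-1}$, since decreasing the marking of $P_{r-1}$ preserves its compatibility with that of $P_r$. Write $\phi:P_{r-1}\to P_r$. If $P_{r-1}$ is marked by an element, the fiber is a point. If it is marked by the gap between $a<b$, the fiber is the finite zigzag of elements and gaps in $[\phi(a),\phi(b)]$. By Quillen's Theorem A and induction, $\Pi_r$ is contractible.
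\end{proof}

\begin{thm}\label{thm:Frob}
The space of Frobenius algebras in $\Span(\cC)$ is equivalent to the space of 2-Segal paracyclic objects in $\cC$.
\end{thm}

\begin{proof}
The non-invertible morphisms in $W$ are the inclusions $j\to\bar f$ omitting exactly one endpoint. For $f=\id$, these are the two maps which detect non-degeneracy in Proposition \ref{prop:trace}. For general $f$, they are the top maps of trace squares having these two as bottom maps. By Proposition \ref{prop:trace} and Lemma \ref{lem:loc}, Frobenius algebras are therefore the 2-Segal functors $Y:\Lambda_\infty\to\cC$ such that $YL$ sends trace squares to pullbacks.

We show that the last condition is automatic. Let $x,w$ be finite linear orders, not both empty. Start with the object of $\Lambda_\infty$ whose fundamental domain is the ordinal sum $x\oplus w$. Replacing $x$, or $w$, or both by a point gives a square $\square(x,w)$. The image under $L$ of each trace square has this form. The 2-Segal squares are exactly the $\square(x,w)$ with $w$ nonempty, the marked element lying in $w$. Finally, $\square(x,\emptyset)$ is isomorphic to the transpose of $\square(\emptyset,x)$.
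\end{proof}

\section{Field theories in Spans}

\subsection{Conditions on functors}

\begin{prop}\label{prop:rigid}
If every object of $\cB$ is dualizable, then $\cB_{\one/}\to\Tw(\cB)\to\Tw^+(\cB)$ is an equivalence.
\end{prop}

\begin{proof}
By the Yoneda lemma, $b\mapsto(\one,\id,b)$ is an equivalence $\cB(y,v)\to\Ctx(\one,y;\one,v)$. Taking fibers over $\cB(\one,v)$ and using Lemma \ref{lem:ctx}, we see that the functor is fully faithful.

Given $f:x\to y$, put $f':=(f\otimes\id)\circ\on{coev}:\one\to y\otimes x^\vee$. The contexts $(x^\vee,\on{coev},\id)$ and $(x,\id,\id_y\otimes\on{ev})$ define morphisms $f\to f'$ and $f'\to f$. By \eqref{eq:comp}, their composites have contexts
\[
(x^\vee\otimes x,\ \on{coev}\otimes\id_x,\ \id_y\otimes\on{ev})\quad\text{and}\quad(x\otimes x^\vee,\ \on{coev},\ \id_y\otimes\on{ev}\otimes\id_{x^\vee}).
\]
Move $\on{ev}$ across the coend in the first, and $\on{coev}$ in the second. By the triangle identities, both become identity contexts. By Lemma \ref{lem:ctx}, a path between contexts identifies the corresponding morphisms up to an equivalence of their targets. So both composites are equivalences, and $f\simeq f'$.
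\end{proof}

Fix a tangential structure $\theta:B\to BO(d)$. We treat two cases together.

In the \emph{closed case}, $\on{Bord}$ is the category of closed $(d-1)$-manifolds and compact bordisms, all with $\theta$-structure. Its mapping spaces are the moduli spaces of bordisms \cite{CS}. Let $\cM$ be the category of compact $d$-dimensional $\theta$-manifolds with boundary and spaces of $\theta$-embeddings. The \emph{gluing boundary} of such a manifold is its whole boundary.

In the \emph{open case}, $d=2$. An object of $\cM$ is a compact $\theta$-surface with corners whose gluing boundary is a finite union of disjoint closed boundary intervals, called \emph{sides}. The closure of the remaining boundary is called \emph{free}, and must meet every component. For an embedding, the preimage of the free boundary must be the free boundary. The objects of $\on{Bord}$ are finite disjoint unions of closed intervals with $\theta$-structure. Its morphisms are the surfaces above, with sides divided into incoming and outgoing.

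In either case, a \emph{field theory} in $\cV$ is a symmetric monoidal functor $\on{Bord}\to\cV$.

\begin{defn}
A \emph{gluing} is a decomposition $W=W_1\cup W_2$ in $\cM$ which identifies a collar $W_{12}=Y\times[0,1]$ in $W_1$ with an oppositely directed collar in $W_2$. Here $Y$ is a possibly empty union of components of the gluing boundary. A presheaf $F$ on $\cM$ is \emph{excisive} if $F(\emptyset)$ is terminal and, for every gluing,
\[
F(W)\simeq F(W_1)\times_{F(W_{12})}F(W_2).
\]
\end{defn}

\begin{thm}\label{thm:TFT}
In both cases, the space of field theories in $\Span(\cC)$ is equivalent to the space of excisive presheaves on $\cM$.
\end{thm}

\begin{proof}
In the Segal space presentation of $\on{Bord}$ (see \cite{CS} and \cite[\S2]{BSZ}), a $k$-simplex is a manifold cut by $k+1$ walls, and identities are represented by cylinders. A $k$-simplex of $\Tw(\on{Bord})$ has $2k+2$ walls. Pairing these from the middle outwards gives $k+1$ nested manifolds. This defines a functor $\Tw(\on{Bord})\to\cM$, which is symmetric monoidal because both monoidal structures are defined by labelling components. Since $\emptyset$ is initial in $\cM$, Lemma \ref{lem:plus} extends it to a functor $\Phi:\Tw^+(\on{Bord})\to\cM$.

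The restriction $\on{Bord}_{\emptyset/}\to\cM$ is an equivalence. For orientations this is proved in \cite{BSZ}; we recall the argument, adding $\theta$. The functor is essentially surjective. Shrinking collars shows that $\on{Emb}(W,W')$ is equivalent to its subspace of embeddings missing the gluing boundary of $W'$. Let $\on{Diff}_\partial$ denote the diffeomorphisms fixing the gluing boundary. By isotopy extension, the orbits of $\on{Diff}_\partial(W')$ on this subspace are open and the orbit maps are fibrations. The stabilizer of an embedding is equivalent to $\on{Diff}_\partial(V)$, where $V$ is the complementary bordism. Thus $\on{Emb}(W,W')$ is the fiber over $W'$ of the map $V\mapsto W\cup V$ between moduli spaces of bordisms. That fiber is the mapping space in the slice, in the absence of $\theta$. Including $\theta$ adds the same datum on both sides, namely a path from the structure on $W$ to the restriction of the structure on $W'$.

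Every object of $\on{Bord}$ is dualizable, by bending cylinders. So $\Phi$ is an equivalence by Proposition \ref{prop:rigid}. It carries the squares underlying the $Q(f,g)$ to gluings, and every gluing arises this way. Disjoint unions are the gluings with $Y=\emptyset$. Hence 2-Segal presheaves correspond to excisive presheaves, and Theorem \ref{thm:general} applies.
\end{proof}

\subsection{Polygons and arcs}
For the rest of the paper we are in the open case, with $\theta$ arbitrary.

\begin{defn}
A \emph{polygon} is a disk $D_n$ with $n\geq1$ sides. Let $\Pol^\theta\subset\cM$ be the full subcategory of polygons. A presheaf on $\Pol^\theta$ is \emph{2-Segal} if it sends to a pullback each gluing of two polygons along one side whose result is a polygon.
\end{defn}

The last proviso excludes only the gluing of two copies of $D_1$, which yields a disk with no sides.

\begin{rmk}\label{rmk:CSG}
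By Smale's theorem on diffeomorphisms of the disk, $\on{Emb}(D_m,D_n)$ is equivalent to the space of diffeomorphisms of boundary circles carrying the free boundary of $D_m$ into that of $D_n$. Suppose $\theta$ comes from a connective covering $G\to O(2)$. Under $\on{Diff}(S^1)\simeq O(2)$, a $\theta$-structure on a polygon is a $G$-structure on its boundary circle. So $\Pol^\theta$ is the category of $G$-structured marked circles, which is the topological model of $\Delta\mathfrak G$ in \cite{DKCSG}.

The object $[n]$ is $D_{n+1}$, with its free intervals numbered $0,\dots,n$. Cutting it from interval $i$ to interval $j\geq i$ gives the condition
\[
X_n\simeq X_{\{0,\dots,i,j,\dots,n\}}\times_{X_{\{i,j\}}}X_{\{i,\dots,j\}},
\]
with the index repeated in the first two sets when $i=j$. This is the usual unital 2-Segal condition.
\end{rmk}

Fix $\Sigma\in\cM$, and let $\Sigma^\circ$ be the complement of its sides. An \emph{open polygon} is an open subset of $\Sigma^\circ$ diffeomorphic to some $D_n^\circ$. An \emph{arc} is an embedded compact interval in $\Sigma^\circ$ meeting the boundary transversely and exactly in its endpoints. A \emph{system} is a finite set of disjoint arcs. We do not pass to isotopy classes, and parallel or inessential arcs are allowed.

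A system $S$ \emph{fills} if every component of $\Sigma^\circ\setminus S$ is an open polygon. It is \emph{ample} if it fills, and still does after any one arc is deleted. An arc cuts an open polygon into two open polygons, so both properties survive adding arcs.

Filling systems exist: take the cocores of a decomposition into $0$- and $1$-handles, and add an arc in any remaining disk without sides. A filling system in which each arc is a side of a complementary component $D_2^\circ$, whose other side is a different arc, is ample. So doubling every arc of a filling system makes it ample.

\begin{lem}\label{lem:surgery}
Let $K\subset\Sigma^\circ$ be empty or the image of an embedded polygon, and write $S_K$ for the set of arcs of $S$ which miss $K$. The poset $\cA_K$ of ample systems $S$ such that $S_K$ fills, ordered by inclusion, is weakly contractible.
\end{lem}

\begin{proof}
Take the sides of a polygon slightly larger than $K$, add a filling system of its complement, and double all arcs. This gives $A\in\cA_K$ disjoint from $K$.

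It suffices to show that the inclusion of each finite subposet $\Pi\subset\cA_K$ is null-homotopic. Let $R$ be the finite set of arcs occurring in $\Pi$. After a small isotopy, $A$ is transverse to these arcs and shares no endpoint with them. We induct on $\sum_{b\in R}|b\cap A|$. If this is zero, then $S\subset S\cup A\supset A$ is a null-homotopy.

Otherwise, some arc of $A$ meets an arc of $R$. Follow it from an endpoint until it first does so. Call this segment $\gamma$, and let $b\in R$ pass through its end. The frontier of a thin neighborhood of $b\cup\gamma$ contains two arcs $b',b''$ running alongside $\gamma$. For a sufficiently thin neighborhood:
\begin{itemize}
\item $b'$ and $b''$ miss $b$ and every arc of $R$ disjoint from $b$;
\item they miss $K$ if $b$ does;
\item together they meet $A$ transversely in $|b\cap A|-1$ points;
\item $b,b',b''$ are the sides of a triangle $D_3$ which misses every arc of $R$ disjoint from $b$.
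\end{itemize}
For a system $S\subset R$ containing $b$, put $S^+:=S\cup\{b',b''\}$ and $S^\ast:=S^+\setminus\{b\}$. If $b\notin S$, put $S^+=S^\ast=S$. Both operations preserve inclusions.

If $S$ fills, so does $S^\ast$, since deleting $b$ joins the triangle to a different open polygon. Now let $S\in\Pi$ contain $b$. Deleting from $S^\ast$ an arc $c\in S$ leaves $(S\setminus\{c\})^\ast$, and deleting $b'$ or $b''$ leaves a system containing $S\setminus\{b\}$. So $S^\ast$ is ample. Also, $(S^\ast)_K$ contains the filling system $(S_K)^\ast$. Hence $S^\ast\in\cA_K$.

The inclusions $S\subset S^+\supset S^\ast$ thus deform $\Pi$, within $\cA_K$, into a finite subposet having fewer intersections with $A$.
\end{proof}

\subsection{Extension and restriction}
Call a map in $\cP(\Pol^\theta)$ a \emph{2-Segal equivalence} if $\Map(-,X)$ inverts it for every 2-Segal presheaf of spaces $X$. These maps satisfy two-out-of-three and are closed under colimits.

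For $U\subset\Sigma^\circ$ open, let $N(U)$ assign to an unstructured polygon its space of embeddings into $\Sigma$ with image in $U$. An embedded polygon inherits a $\theta$-structure, so the categories of structured and of unstructured polygons over $\Sigma$ agree. Any subpresheaf of $N(\Sigma^\circ)$ therefore determines an object of $\cP(\Pol^\theta)$, compatibly with colimits, and we use the same name for it. In this way $N(\Sigma^\circ)$ becomes the restriction of $\cM(-,\Sigma)$, and $N(U)$ is representable when $U$ is an open polygon.

We will apply the following fact objectwise \cite[Theorem A.3.1]{HA}.
\begin{itemize}
\item[$(\ast)$] Let $i\mapsto U_i$ be a functor from a poset to the open subsets of a space $T$. If $\{i:t\in U_i\}$ is weakly contractible for each $t\in T$, then $T$ is the homotopy colimit of the $U_i$.
\end{itemize}

A \emph{banded system} is a system $S$ together with pairwise disjoint closed tubular neighborhoods $a\times[-1,1]$ of its arcs. Write $T_a=a\times(-1,1)$. For a banded system in $U$, put
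\[
F_S(U):=N(U\setminus S)\cup\bigcup_{a\in S}N(T_a)\ \subset\ N(U).
\]

\begin{lem}\label{lem:polygon}
If $S$ is a banded system in an open polygon $V$, then $F_S(V)\to N(V)$ is a 2-Segal equivalence.
\end{lem}

\begin{proof}
We induct on $|S|$; for $S=\emptyset$ the map is the identity. Choose $a\in S$. Let $V_1,V_2$ be the components of $V\setminus a$, and let $S_i$ consist of the arcs in $V_i$. By $(\ast)$, $F_S(V)$ is the colimit of
\[
F_{S_1}(V_1)\leftarrow N(T_a\cap V_1)\to N(T_a)\leftarrow N(T_a\cap V_2)\to F_{S_2}(V_2).
\]
By induction, we may replace $F_{S_i}(V_i)$ with $N(V_i)$. The inclusions $T_a\cap V_i\subset T_a$ and $V_i\subset V_i\cup T_a$ are isotopy equivalences. So the colimit becomes $N(V_1\cup T_a)\amalg_{N(T_a)}N(V_2\cup T_a)$. Its map to $N(V)$ is a 2-Segal equivalence by definition.
\end{proof}

\begin{prop}\label{prop:ample}
If $S$ is an ample banded system, then $F_S(\Sigma^\circ)\to N(\Sigma^\circ)$ is a 2-Segal equivalence.
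\end{prop}

\begin{proof}
An \emph{$S$-cell} is a component of $\Sigma^\circ\setminus S_0$ for some filling subsystem $S_0\subset S$. Let $G_S$ be the union of the $N(V)$ over all $S$-cells $V$. An embedding with image $K$ belongs to $G_S$ exactly when $S_K$ fills. In that case there is a smallest $S$-cell containing $K$, namely a component of $\Sigma^\circ\setminus S_K$.

Let $S'\supset S$ be any banded system. An embedding in $F_{S'}(\Sigma^\circ)$ meets at most one arc, and $S$ is ample, so $F_{S'}(\Sigma^\circ)\subset G_S$. By $(\ast)$, this inclusion is the colimit, over the poset of $S$-cells $V$, of the inclusions
\[
F_{S'}(\Sigma^\circ)\cap N(V)\subset N(V).
\]
Each arc of $S'$ either misses $V$ or lies in $V$ together with its band. So the left side is $F_{S''}(V)$, where $S''$ consists of the arcs of $S'$ in $V$. By Lemma \ref{lem:polygon}, $F_{S'}(\Sigma^\circ)\to G_S$ is a 2-Segal equivalence.

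The same holds for $F_{S'}(\Sigma^\circ)\to G_{S'}$. Hence $S\mapsto G_S$ is a diagram of 2-Segal equivalences, indexed by the poset $\cA_\emptyset$ of ample systems. An embedding with image $K$ lies in $G_S$ exactly when $S\in\cA_K$. By Lemma \ref{lem:surgery} and $(\ast)$, the colimit of the diagram is $N(\Sigma^\circ)$. Since $\cA_\emptyset$ is weakly contractible, each $G_S\to N(\Sigma^\circ)$ is a 2-Segal equivalence. Composing with $F_S(\Sigma^\circ)\to G_S$ finishes the proof.
\end{proof}

\begin{cor}\label{cor:glue}
For every gluing $\Sigma=\Sigma_1\cup\Sigma_2$, the map
\[
N(\Sigma_1^\circ)\amalg_{N(\Sigma_{12}^\circ)}N(\Sigma_2^\circ)\to N(\Sigma^\circ)
\]
is a 2-Segal equivalence.
\end{cor}

\begin{proof}
In each strip of $\Sigma_{12}$, choose two arcs parallel to its sides. Add a doubled filling system of the closure of $\Sigma\setminus\Sigma_{12}$, and choose thin bands. The resulting system $S$ is ample. For $k\in\{1,2,12\}$, the arcs lying in $\Sigma_k^\circ$ form an ample system $S_k$ of $\Sigma_k$, and
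\[
F_S(\Sigma^\circ)\cap N(\Sigma_k^\circ)=F_{S_k}(\Sigma_k^\circ).
\]
An embedding in $F_S(\Sigma^\circ)$ lies in a band or misses all arcs. Its image is connected, so it lies in $\Sigma_1^\circ$ or in $\Sigma_2^\circ$. By $(\ast)$, $F_S(\Sigma^\circ)$ is the pushout of the $F_{S_k}(\Sigma_k^\circ)$. Now apply Proposition \ref{prop:ample} to all four surfaces.
\end{proof}

\begin{thm}\label{thm:open}
For every $\theta:B\to BO(2)$, the space of open $\theta$-structured field theories in $\Span(\cC)$ is equivalent to the space of 2-Segal presheaves on $\Pol^\theta$. In particular, for a planar crossed simplicial group $\Delta\mathfrak G$, the open $G$-structured theories are the 2-Segal functors $\Delta\mathfrak G^\op\to\cC$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:TFT}, it suffices to show that restriction from excisive presheaves on $\cM$ to 2-Segal presheaves on $\Pol^\theta$ is an equivalence.

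Let $X$ be 2-Segal, and let $\widehat X:\cM^\op\to\cP(\cC)$ be its right Kan extension. For $c\in\cC$,
\[
\widehat X(\Sigma)(c)\simeq\Map\big(N(\Sigma^\circ),\ \cC(c,X(-))\big).
\]
Since $N(\emptyset)$ is empty, Corollary \ref{cor:glue} shows that $\widehat X$ is excisive. Its restriction to polygons is $X$.

A banded filling system presents any surface as a gluing of two finite disjoint unions of polygons, namely the complementary pieces and the bands, along copies of $D_2$. Every value of an excisive presheaf is therefore a finite limit of its values on polygons. It follows that $\widehat X$ takes values in $\cC$. It also follows that, for excisive $F$, the unit map from $F$ to the right Kan extension of its restriction is an equivalence, since it is one on polygons. Extension and restriction are thus mutually inverse.

The last statement follows from Remark \ref{rmk:CSG}.
\end{proof}

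\end{document}
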